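\documentclass[a4paper,11pt,abstract=true]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\lo}{<_{\mathrm{out}}}
\newcommand{\li}{<_{\mathrm{in}}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\rko}{\operatorname{out}}
\newcommand{\rki}{\operatorname{in}}
\newcommand{\Ff}{\mathcal{F}}

\title{The Erdős-Pósa function of directed cycles exceeds $k\log k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k)$ be the least integer such that every directed graph has either $k$ vertex-disjoint directed cycles or a set of at most $f(k)$ vertices meeting all directed cycles. In undirected graphs the analogous function has order $k\log k$, and this has also been the best lower bound on $f$ since Reed, Robertson, Seymour, and Thomas showed in 1996 that $f$ exists.

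We prove that $f(k)=\Omega\big(k(\log k/\log\log k)^2\big)$. Thus $f$ grows strictly faster than both its undirected and its fractional counterpart. The same bound holds for edge-disjoint cycles, and for subdivisions of any strongly connected digraph with at least one edge.
\end{abstract}

\section{Introduction}\label{sec:intro}

The theorem of Erdős and Pósa~\cite{EP65} says that an undirected graph without $k$ vertex-disjoint cycles has a set of $O(k\log k)$ vertices meeting every cycle, and that this bound is optimal. The order $k\log k$ has turned out to be remarkably stable. Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR19} showed that it suffices for the minor models of every fixed planar graph.

In directed graphs (\emph{digraphs}), the central question of this kind is due to Younger~\cite{You73}. Let $f(k)$ be the least integer such that every digraph without $k$ vertex-disjoint directed cycles has a set of at most $f(k)$ vertices meeting all directed cycles. Reed, Robertson, Seymour, and Thomas~\cite{RRST96} confirmed Younger's conjecture that $f(k)$ is finite. The Erdős-Pósa property was later established for further strongly connected patterns by Amiri, Kawarabayashi, Kreutzer, and Wollan~\cite{AKKW16}, and for an acyclic pattern, the \emph{tripod}, by Briański, Hatzel, Okrasa, and Pilipczuk~\cite{BHOP24}.

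The growth of $f$ is still unknown, and progress has come from above. Hatzel, Kreutzer, Milani, and Muzi~\cite{HKMM26} replaced the non-elementary bound of~\cite{RRST96} by a tower of height~$8$. A polynomial bound follows from the recent polynomial bound for the Directed Grid Theorem, see~\cite{CILNS26}. Polynomial bounds have also been proved for half-integral packings~\cite{MMPRS22} and for edge-disjoint cycles in Eulerian digraphs~\cite{GSS26}.

From below, to our knowledge, nothing has been added to the bound $\Omega(k\log k)$, which Reed et al.\ attribute to Alon. There was good reason to suspect that it is essentially the truth. Seymour~\cite{Sey95} proved that if every \emph{fractional} packing of directed cycles has value less than $k$, then $O(k\log k\log\log k)$ vertices meet all directed cycles.

We show that the truth is larger, by almost a full logarithmic factor. From now on all paths and cycles are directed. A digraph is \emph{subcubic} if every vertex is incident with at most three edges.

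\begin{theorem}\label{thm:main}
For every sufficiently large $k$ there is a subcubic digraph $D$ such that
\begin{itemize}
\item $D$ does not contain $k$ edge-disjoint cycles, and
\item every set of vertices that meets all cycles of $D$ has size at least $\displaystyle\frac{k}{5000}\Big(\frac{\log k}{\log\log k}\Big)^2$.
\end{itemize}
\end{theorem}

Vertex-disjoint cycles are edge-disjoint, and a hitting set of edges gives a hitting set of vertices that is no larger. So Theorem~\ref{thm:main} applies to the vertex and the edge version of the problem alike. In particular, neither the bound of Erdős and Pósa nor that of Seymour extends to integral packings in digraphs.

Our starting point is a configuration at the heart of~\cite{BHOP24}: two linkages such that each path of one meets each path of the other. Using a lemma of Bożyk, Defrain, Okrasa, and Pilipczuk~\cite{BDOP26}, Briański et al.\ extract many disjoint tripods from such a pair. We take the simplest pair, the rows and columns of a grid, and ask how many disjoint cycles it yields once the end of each column is joined to the start of a row. The proof has the following steps; the terms are defined in Sections~\ref{sec:prelim} and~\ref{sec:orbits}.
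\begin{itemize}
\item The joins are described by a permutation of $n$ elements. Whatever the permutation, $n/2$ vertices are needed to meet all cycles. As disjoint paths in a grid cannot cross, a packing of cycles consists of the orbits of a subpermutation (Lemma~\ref{lem:grid}). So we need a permutation all of whose subpermutations have few orbits (Theorem~\ref{thm:orbits}).
\item We divide the elements into $m=\Theta(\log n/\log\log n)$ levels of equal size. Each level is moved in rigid blocks, and higher levels have much longer blocks. The \emph{anchors} of an orbit are its elements in the lowest level that it visits.
\item We interleave the levels so that short orbits running side by side would trap any lower element between them. It follows that the short orbits have only $O(n/m)$ anchors in total (Lemma~\ref{lem:anchors}). This gives one factor of $m$.
\item We order the blocks of each level generically. A counting argument shows that only a few orbits can then close up with at most $m$ anchors, because the levels above offer too little freedom to help (Lemma~\ref{lem:order}). This gives the second factor of $m$.
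\end{itemize}

Several ingredients are classical. Grids were used to separate integral from fractional routings by Garg, Vazirani, and Yannakakis~\cite{GVY97}. The count in Lemma~\ref{lem:anchors} is the usual bound on the number of itineraries of an interval exchange~\cite{Kea75}. Random choices that destroy short cycles go back to~\cite{EP65}. The new point is that the levels make the two losses multiply.

The closest earlier construction is due to Krivelevich, Nutov, Salavatipour, Verstraete, and Yuster~\cite{KNSVY07}. They showed that the ratio between the fractional and the integral cycle packing number of an $n$-vertex digraph can be $\Omega(\log n/\log\log n)$. Our digraphs square this bound.

\begin{corollary}\label{cor:gap}
For infinitely many $n$ there is an $n$-vertex subcubic digraph with a family of cycles that uses every vertex at most twice and is larger, by a factor of $\Omega\big((\log n/\log\log n)^2\big)$, than every family of edge-disjoint cycles.
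\end{corollary}

The lower bound also carries over to other strongly connected patterns.

\begin{corollary}\label{cor:family}
Let $\Ff$ be a non-empty class of strongly connected digraphs, each with at least one edge, that is closed under subdividing edges. For every sufficiently large $k$ there is a digraph that has no $k$ edge-disjoint subgraphs from $\Ff$, and in which at least $\frac{k}{5000}(\log k/\log\log k)^2$ vertices are needed to meet all subgraphs from $\Ff$.
\end{corollary}

This covers long cycles, and the subdivisions of any strongly connected digraph on at least two vertices. Hence no such pattern in the theorem of Amiri et al.\ admits the bound $O(k\log k)$ that holds for all planar minors in undirected graphs.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and logarithms are natural. We use the standard estimates $\binom{a}{t}\le(ea/t)^t$ and $t!\ge(t/e)^t$. Digraphs are finite and have no loops or parallel edges. A \emph{linkage} is a family of vertex-disjoint paths.

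A \emph{doubly ordered set} is a finite set $X$ with two linear orders, the \emph{out-order} $\lo$ and the \emph{in-order} $\li$. For $Y\subseteq X$, let $\pi_Y$ be the permutation of $Y$ that sends, for every $r$, the $r$-th element of $Y$ in the out-order to the $r$-th element of $Y$ in the in-order. Equivalently, $\pi_Y$ is the unique permutation of $Y$ such that
\begin{equation}\label{eq:mono}\tag{$\star$}
y\lo y'\quad\Longleftrightarrow\quad \pi_Y(y)\li\pi_Y(y')\qquad\text{for all }y,y'\in Y.
\end{equation}
To keep the word ``cycle'' for digraphs, we call the cycles of $\pi_Y$ the \emph{orbits} of $Y$. Their number is denoted by $\orb(Y)$.

Deleting an arbitrary element from $Y$ may change all the orbits. Deleting whole orbits does not affect the others.

\begin{observation}\label{obs:restrict}
If $Z$ is a union of orbits of $Y$, then $\pi_Z$ is the restriction of $\pi_Y$ to $Z$.
\end{observation}
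\begin{proof}
The restriction is a permutation of $Z$ that satisfies~\eqref{eq:mono}.
\end{proof}

\section{Permutations with few orbits}\label{sec:orbits}

This section is devoted to the following statement, which contains all the difficulty.

\begin{theorem}\label{thm:orbits}
For every integer $m\ge10$ there is a doubly ordered set $X$ of size $m^{16m+1}$ such that $\orb(Y)\le 4|X|/m^2$ for all $Y\subseteq X$.
\end{theorem}

Section~\ref{sec:construction} defines $X$ up to the choice of an order on the blocks of each level. The bound in Section~\ref{sec:anchors} holds for every such choice, and the choice is made in Section~\ref{sec:order}.

\subsection{The construction}\label{sec:construction}

Fix $m\ge10$, and put
\[
b=m^4,\qquad N=b^{4m}=m^{16m},\qquad X=[m]\times\{0,1,\dots,N-1\}.
\]
The \emph{level} of an element $(i,x)$ is $i$. We write $X_{\ge i}$ for the set of elements of level at least $i$.

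Cut level $i$ into runs of $b^{2i}$ consecutive values of $x$, and call these runs \emph{blocks}. Cut each block into $b$ runs of $s_i=b^{2i-1}$ consecutive values, and call these \emph{slices}. The number of blocks of level $i$ is
\[
n_i=N/b^{2i}\ge m^{8m}.
\]
A slice has the form $\{i\}\times I$. We call $I$ its \emph{range} and $[i-1]\times I$ its \emph{shadow}. The ranges of any two slices are disjoint or nested.

The two orders are as follows.
\begin{itemize}
\item The in-order lists the levels $1,\dots,m$ one after another. Within a level it lists the blocks one after another, in an order to be chosen later. Within a block it lists the elements by increasing $x$.
\item The out-order is the lexicographic order of the keys $\big(s_i\lfloor x/s_i\rfloor,\,-i,\,x\big)$ of the elements $(i,x)$. In words, each slice is listed in one piece and is followed by its shadow.
\end{itemize}
Note that the out-order does not depend on how the blocks are ordered.

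For $i\in[m]$, an \emph{$i$-part} is a block of level $i$ or a slice of level greater than $i$. The $i$-parts partition $X_{\ge i}$.

\begin{lemma}\label{lem:parts}
The following hold for every $i\in[m]$.
\begin{enumerate}
\item[(i)] Every $i$-part is an interval of $(X,\li)$ and an interval of $(X_{\ge i},\lo)$, and the two orders agree on it.
\item[(ii)] In the out-order, the shadow of a slice $\{i\}\times I$ comes after that slice and before every element $(i,x)$ with $x>\max I$.
\item[(iii)] There are at most $2n_i/b$ slices of level greater than $i$. In particular, there are at most $2n_i$ $i$-parts.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), blocks and slices are intervals of the in-order by definition, and both orders list the elements of a block by increasing $x$. A slice consists of all elements with given first two coordinates of the key, so it is an interval of $(X,\lo)$.

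It remains to consider a block $B=\{i\}\times J$ in the out-order. An element of level $i$ lies in $B$ exactly when the first coordinate of its key lies in $J$. For an element of level $j>i$, this coordinate is divisible by $s_j$, and hence by $|J|=b^{2i}$. So it either lies outside $J$ or equals $\min J$. In the latter case the element precedes all of $B$, as $-j<-i$. Thus no element of $X_{\ge i}\setminus B$ lies between two elements of $B$.

For (ii), let $(j,x)$ be in the shadow. Since $s_j$ divides $s_i$, the first coordinate of its key lies in $I$. The claim follows because $-j>-i$.

For (iii), the number of these slices is $\sum_{j>i}N/b^{2j-1}\le n_i(b^{-1}+b^{-3}+\cdots)\le 2n_i/b$.
\end{proof}

Let $Y\subseteq X$. The \emph{level} of an orbit of $Y$ is the least level of its elements. An \emph{anchor} of $Y$ is an element of $Y$ whose level equals the level of its orbit. An orbit is \emph{short} if it has at most $m^2$ elements, and \emph{light} if it has at most $m$ anchors.

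\subsection{Short orbits have few anchors}\label{sec:anchors}

A single level can provide $N$ anchors. We show that, for short orbits, all $m$ levels together cannot provide many more.

\begin{lemma}\label{lem:anchors}
Let the blocks of each level be ordered arbitrarily, and let $Y\subseteq X$ be a set all of whose orbits are short. Then $Y$ has at most $2N$ anchors.
\end{lemma}
\begin{proof}
Write $\pi=\pi_Y$. Call a slice \emph{occupied} if it contains an anchor. Call an occupied slice \emph{clear} if its shadow is disjoint from $Y$, and \emph{crowded} otherwise. It suffices to show that the clear slices have total size at most $N$, and that the same holds for the crowded slices.

Distinct clear slices have disjoint ranges. Indeed, otherwise one of them would lie in the shadow of the other, although it contains an element of $Y$. So the clear slices have total size at most $N$.

To count the crowded slices of level $i$, let $Z$ be the union of all orbits of level at least $i$. Then $Z\subseteq X_{\ge i}$ and $\pi(Z)=Z$, and the elements of $Z$ of level $i$ are exactly the anchors of level $i$. Call an element of $Z$ \emph{final} if it is the last element of $Z$ in its $i$-part. By Lemma~\ref{lem:parts}, this means the same in both orders, and there are at most $2n_i$ final elements.

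\begin{claim}\label{cl:trap}
Let $z$ be the last anchor in a crowded slice of level $i$. Then $\pi^t(z)$ is final for some $t\in\{0,\dots,m^2\}$.
\end{claim}
\begin{proof}
Suppose not. As $z$ is not final, Lemma~\ref{lem:parts}(i) shows that its successor $z'$ in $(Z,\lo)$ lies in the same block. By the choice of $z$, the element $z'$ lies in a later slice of that block. Let $y\in Y$ be in the shadow of the slice containing $z$. Then $z\lo y\lo z'$ by Lemma~\ref{lem:parts}(ii).

Write $z_t$, $y_t$, $z'_t$ for the images of $z$, $y$, $z'$ under $\pi^t$. We prove by induction on $t\le m^2$ that
\begin{itemize}
\item $z'_t$ is the successor of $z_t$ in $(Z,\lo)$, and $z_t\lo y_t\lo z'_t$; and
\item if $t\ge1$, then $y_t\in X_{\ge i}$.
\end{itemize}
We have just seen this for $t=0$. Assume it for some $t<m^2$. By~\eqref{eq:mono} and $\pi(Z)=Z$, the element $z'_{t+1}$ is the successor of $z_{t+1}$ in $(Z,\li)$, and $z_{t+1}\li y_{t+1}\li z'_{t+1}$.

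Let $P$ be the $i$-part containing $z_{t+1}$. Since $P$ is an interval of $(X,\li)$ and $z_{t+1}$ is not final, $P$ contains $z'_{t+1}$, and therefore also $y_{t+1}$. In particular, $y_{t+1}\in X_{\ge i}$. The two orders agree on $P$, and $P$ is an interval of $(X_{\ge i},\lo)$. Hence the first statement holds for $t+1$ as well, which completes the induction.

The orbit of $y$ is short, so $y=y_t$ for some $t\in[m^2]$. Thus $y\in X_{\ge i}$. But $y$ lies in the shadow of a slice of level $i$, a contradiction.
\end{proof}

The pair $(t,\pi^t(z))$ determines $z$, and hence its slice. So there are at most $(m^2+1)\cdot2n_i$ crowded slices of level $i$. Each has size $s_i$, and $n_is_i=N/b$. Summing over the levels, the crowded slices have total size at most
\[
m\cdot 2(m^2+1)\cdot N/m^4\le N.\qedhere
\]
\end{proof}

\subsection{Ordering the blocks}\label{sec:order}

Next we make light orbits rare. Let $q_i=n_i/m^3$, which is an integer. An \emph{$i$-system} is a set $W\subseteq X$ such that
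\begin{itemize}
\item $W$ has exactly $q_i$ orbits, and all of them are light and have level $i$; and
\item no block of level $i$ meets two different orbits of $W$.
\end{itemize}

\begin{lemma}\label{lem:order}
The blocks of each level can be ordered so that there is no $i$-system for any $i\in[m]$.
\end{lemma}
\begin{proof}
An $i$-system is contained in $X_{\ge i}$, so its existence depends only on the orders chosen on levels $i,\dots,m$. We therefore choose the orders for $i=m,m-1,\dots,1$ in turn. Suppose that the levels above $i$ have been dealt with, and write $q=q_i$. Call an order of the blocks of level $i$ \emph{bad} if it admits an $i$-system. We show that fewer than $n_i!$ orders are bad.

For each bad order, fix an $i$-system $W$. For each orbit of $W$, \emph{mark} one block of level $i$ that meets it. These $q$ blocks are distinct, and each of them meets only one orbit. The \emph{record} of the order consists of:
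\begin{enumerate}
\item[(R1)] the number $|W\cap P|$ for every $i$-part $P$;
\item[(R2)] the set of marked blocks;
\item[(R3)] the list of the blocks of level $i$ in the given order, with every marked block replaced by a blank; and
\item[(R4)] for each blank, the number of elements of $W$ in the block that it hides.
\end{enumerate}

\begin{claim}\label{cl:record}
A bad order is determined by its record.
\end{claim}
\begin{proof}
Give the $a$-th element of $W\cap P$ the \emph{label} $(P,a)$, for every $i$-part $P$. By Lemma~\ref{lem:parts}(i), the labels are the same for both orders, and both orders list $W$ part by part.

The sequence of the $i$-parts in the out-order is fixed. So (R1) determines the rank in $(W,\lo)$ of the element with any given label.

The sequence of the $i$-parts in the in-order is given, up to the blanks, by (R3) and the orders on the higher levels. By (R1) and (R4) we know how many elements of $W$ each entry of this sequence contains. So for each $r$ we can tell whether the $r$-th element of $(W,\li)$ lies in a marked block. If it does not, we know its label. If it does, we know which blank hides that block.

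Consequently, from the label of $w\in W$ we can compute the label of $\pi_W(w)$, unless $\pi_W(w)$ lies in a marked block, in which case we find the blank hiding that block. Now take a marked block $B$, start at the element labelled $(B,1)$, and apply $\pi_W$ repeatedly until a blank is reached. The orbit that we follow returns to $B$ and meets no other marked block. Hence this blank hides $B$. In this way we can fill in all the blanks.
\end{proof}

We now count the records. The set $W$ has at most $qm$ elements of level $i$, and $n_i=qm^3$. So the number of choices for (R1) on the blocks of level $i$ is at most
\[
\binom{n_i+qm}{qm}\le\big(e(m^2+1)\big)^{qm}\le m^{3mq}.
\]
By Lemma~\ref{lem:parts}(iii), there are at most $2n_i/b=2q/m$ other $i$-parts, and each has fewer than $N$ elements. They contribute a factor of at most $N^{2q/m}=m^{32q}$.

There are $\binom{n_i}{q}\le(em^3)^q\le m^{4q}$ choices for (R2), and then $n_i!/q!$ choices for (R3). Each number in (R4) lies in $[m]$, which gives at most $m^q$ choices. Finally, $q\ge m^{8m-3}$, so $q!\ge(q/e)^q\ge m^{(8m-4)q}$. By Claim~\ref{cl:record}, the number of bad orders is at most
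\[
n_i!\cdot\frac{m^{(3m+37)q}}{m^{(8m-4)q}}=n_i!\cdot m^{(41-5m)q}<n_i!,
\]
because $m\ge10$.
\end{proof}

The two lemmas combine as follows.

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
Order the blocks as in Lemma~\ref{lem:order}. We have $|X|=mN=m^{16m+1}$, so we must show that $\orb(Y)\le4N/m$ for every $Y\subseteq X$.

At most $|X|/m^2=N/m$ orbits of $Y$ are not short. By Observation~\ref{obs:restrict}, deleting them leaves the other orbits unchanged. So it suffices to show that $\orb(Y)\le3N/m$ when all orbits of $Y$ are short. By Lemma~\ref{lem:anchors}, at most $2N/m$ orbits of such a set $Y$ are not light.

Now fix $i\in[m]$. Among the light orbits of level $i$, take a maximal family in which no two members meet the same block of level $i$. This family has fewer than $q_i$ members, since otherwise the union of $q_i$ of them would be an $i$-system, by Observation~\ref{obs:restrict}. Its members are light, so together they meet at most $q_im$ blocks of level $i$. These blocks contain at most $q_im\cdot b^{2i}=N/m^2$ elements.

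By maximality, every light orbit of level $i$ contains one of these elements. So there are at most $N/m^2$ light orbits of level $i$, and at most $N/m$ light orbits altogether.
\end{proof}

\section{Main proof}\label{sec:main}

We now turn a doubly ordered set $X$ of size $n$ into a digraph $G(X)$. For $x\in X$, let $\rko(x),\rki(x)\in[n]$ be the ranks of $x$ in the out-order and in the in-order. The vertex set of $G(X)$ is the disjoint union of $X$ and the \emph{grid} $[n]\times[n]$. We view $(p,q)$ as lying in row $p$ and column $q$. The edges go
\begin{itemize}
\item from $(p,q)$ to $(p,q+1)$, and from $(p+1,q)$ to $(p,q)$, whenever both ends exist; and
\item from $x$ to $(\rko(x),1)$, and from $(1,\rki(x))$ to $x$, for every $x\in X$.
\end{itemize}
Every vertex has in-degree and out-degree at most $2$.

For $x\in X$, let $C_x$ be the cycle that leaves $x$, follows row $\rko(x)$ as far as column $\rki(x)$, follows this column to row $1$, and returns to $x$.

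\begin{lemma}\label{lem:grid}
Every vertex of $G(X)$ lies on at most two of the cycles $C_x$. Every family of vertex-disjoint cycles in $G(X)$ has size $\orb(Y)$ for some $Y\subseteq X$.
\end{lemma}
\begin{proof}
A vertex $x\in X$ lies only on $C_x$. A vertex $(p,q)$ lies on $C_x$ only if $\rko(x)=p$ or $\rki(x)=q$. This proves the first statement.

For the second, call $q-p$ the \emph{time} of the vertex $(p,q)$. Every edge of the grid increases the time by exactly one. In particular, the grid is acyclic.

We check that disjoint paths in the grid keep their order. Let $P$ be a path from $(p,1)$ to $(1,q)$, and $P'$ a path from $(p',1)$ to $(1,q')$, where $p<p'$ and $q>q'$. Both paths have a vertex at each time from $1-p$ to $q'-1$. At time $1-p$, the path $P$ is in column $1$, so its column is at most that of $P'$. At time $q'-1$, the path $P'$ is in column $q'$, and $P$ is in column $q'$ or higher. The difference between the two columns changes by at most one in each step. So at some time the two paths are in the same column, and hence at the same vertex.

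Now take a family of vertex-disjoint cycles, and let $Y$ be the set of vertices of $X$ that they use. Each of the cycles meets $Y$. For $y\in Y$, let $\sigma(y)$ be the next vertex of $Y$ on the cycle through $y$. Then $\sigma$ is a permutation of $Y$, and its orbits correspond to the cycles of the family. Between $y$ and $\sigma(y)$, the cycle follows a path in the grid from $(\rko(y),1)$ to $(1,\rki(\sigma(y)))$. These paths form a linkage, so $\sigma$ satisfies~\eqref{eq:mono} by the previous paragraph. Hence $\sigma=\pi_Y$.
\end{proof}

For $m\ge10$, let $X$ be the doubly ordered set from Theorem~\ref{thm:orbits}. Obtain $D_m$ from $G(X)$ by splitting each vertex $v$ into an edge $(v^-,v^+)$, where $v^-$ receives the edges entering $v$ and $v^+$ receives the edges leaving $v$. Then $D_m$ is subcubic. Its cycles correspond to those of $G(X)$, and edge-disjoint cycles of $D_m$ correspond to vertex-disjoint cycles of $G(X)$. Put
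\[
t_m=4|X|/m^2=4m^{16m-1}.
\]
Theorem~\ref{thm:orbits} and Lemma~\ref{lem:grid} give two properties:
\begin{enumerate}
\item[(D1)] every family of edge-disjoint cycles in $D_m$ has size at most $t_m$; and
\item[(D2)] $D_m$ has a family of $|X|=t_mm^2/4$ cycles that uses every vertex at most twice.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a large $k$, let $m\ge10$ be the largest integer with $t_m\le k-1$. Let $D$ be the disjoint union of $a=\lfloor(k-1)/t_m\rfloor$ copies of $D_m$. By (D1), $D$ does not contain $k$ edge-disjoint cycles. By (D2), every set of vertices meeting all cycles of $D$ has size at least
\[
a\cdot\frac{t_mm^2}{8}\ge\frac{(k-1)m^2}{16}.
\]
The maximality of $m$ gives $k\le t_{m+1}$, so $\log k\le(16+o(1))\,m\log m$. Also $m\le\log k$, because $t_m<k$. Therefore
\[
m\ge\Big(\frac1{16}-o(1)\Big)\frac{\log k}{\log\log k}.
\]
Since $16^3<5000$, the theorem follows.
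\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The number $n=2(|X|^2+|X|)$ of vertices of $D_m$ lies between $m^{32m}$ and $m^{33m}$. So $m\ge\log n/(33\log\log n)$. By (D1) and (D2), the factor in question is at least $m^2/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
Choose $H\in\Ff$ with as few edges as possible, and let $e=(u,v)$ be an edge of $H$. Obtain $D'_m$ from $D_m$ by replacing, for each $x\in X$, the edge $(x^-,x^+)$ with a copy $H_x$ of $H-e$ in which $x^-$ plays the role of $v$ and $x^+$ plays the role of $u$.

The copy $H_x$ and the $x^+$-$x^-$-path of the cycle corresponding to $C_x$ together form a subdivision of $H$, which belongs to $\Ff$. Each vertex of $D'_m$ lies in at most two of these $|X|$ subgraphs. So (D2) holds in $D'_m$ for subgraphs from $\Ff$.

Conversely, let $F\in\Ff$ be a subgraph of $D'_m$. It has too many edges to be contained in a single copy $H_x$. The copies are disjoint and $F$ is strongly connected, so $F$ has an edge that belongs to no copy, and this edge lies on a cycle of $F$. Such a cycle can enter $H_x$ only along the one outside edge with head $x^-$, and can leave it only along the one outside edge with tail $x^+$. Replacing each passage through a copy $H_x$ by the edge $(x^-,x^+)$ therefore gives a cycle of $D_m$.

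Two cycles that pass through the same copy share the edge entering it. Hence edge-disjoint subgraphs from $\Ff$ give edge-disjoint cycles of $D_m$, and (D1) holds in $D'_m$ for subgraphs from $\Ff$. We finish as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Possible extensions}

Theorem~\ref{thm:main} rules out the most natural candidates for the order of $f$, but it does not determine that order. We expect that polylogarithmic factors are all that is lost.

\begin{conjecture}\label{conj:upper}
There is a constant $C$ such that $f(k)=O(k\log^Ck)$.
\end{conjecture}

By Lemma~\ref{lem:grid}, Conjecture~\ref{conj:upper} implies a statement purely about permutations: every doubly ordered set of size $n$ has a subset with $\Omega(n/\log^Cn)$ orbits. This special case seems a good place to start.

Our proof does not appear capable of giving an exponent larger than $2$. Lemma~\ref{lem:anchors} gains a factor equal to the number of levels. The block sizes have to grow geometrically, so there is room for only $O(\log n)$ levels. Lemma~\ref{lem:order} rests on saving the position of one block for each orbit. This saves $O(\log n)$ bits, while every anchor adds to the length of the record. A substantially stronger lower bound would thus need a further obstacle to closing a cycle.

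Finally, by (D2) our digraphs have half-integral packings whose size is within a constant factor of the smallest hitting set. They therefore say nothing about the half-integral version of the problem studied in~\cite{MMPRS22}. It would be interesting to know whether Seymour's bound $O(k\log k\log\log k)$, which fails for integral packings, already holds when each vertex may be used twice.

\end{document}
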